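\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\m}{\mathsf m}
\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\widehat E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Lehmer's Problem for Right-Angled Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

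\begin{abstract}
L\"uck asked which groups have a gap above $1$ in the Fuglede--Kadison determinants of nonsingular matrices over their integral group rings. We prove that an infinite group which virtually embeds in a right-angled Artin group has such a gap if and only if Lehmer's conjecture is true. This applies to surface groups, infinite Coxeter groups and hyperbolic $3$-manifold groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable group and $A$ an $r\times r$ matrix over $\ZZ[G]$. Call $A$ \emph{nonsingular} if it acts injectively on $\ell^2(G)^r$. The logarithm of its Fuglede--Kadison determinant is then
\[
\m(A)=\m_G(A)=\lim_{\eta\downarrow0}\tfrac12\tr_G\log(AA^*+\eta),
\]
where $\tr_G$ is the von Neumann trace. For $G=\ZZ^k$ this is the logarithmic Mahler measure of $\det A$.

\begin{definition}
The \emph{Lehmer constant} $\lambda(G)$ is the infimum of the positive values of $\m_G(A)$, taken over nonsingular matrices $A$ of all sizes.
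\end{definition}

Lehmer's conjecture, which goes back to \cite{Leh}, says that $\lambda(\ZZ)>0$. L\"uck \cite{Lu2}, who writes $\Lambda^w(G)$ for $e^{\lambda(G)}$, asked which groups satisfy $\lambda(G)>0$; for amenable groups see also \cite[Question 4.7]{CT}. If $G$ has an element of infinite order then $\lambda(G)\le\lambda(\ZZ)$. So, short of proving Lehmer's conjecture, the question is whether that conjecture is the only obstruction.

Lawton's theorem \cite{Law} gives $\lambda(\ZZ^k)=\lambda(\ZZ)$ (see \cite[Lemma 3.1]{Lind} and \cite{Lu2}), which deals with virtually abelian groups. For groups containing a nonabelian free group, the published results known to us are upper bounds. L\"uck obtained one from the Weeks manifold, and Ben Aribi \cite{BA} showed that $\m(1+x+y)=\log(2/\sqrt3)$ for free generators $x,y$.

Theorem \ref{thm:main} shows that a right-angled Artin group $G$ on $n\ge1$ vertices satisfies
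\[
\lambda(G)\ge\min\{10^{-5}/n,\ 4^{-n}\lambda(\ZZ)\}.
\]
It follows in Corollary \ref{cor:special} that, for every infinite group which virtually embeds in such a group, L\"uck's problem is equivalent to Lehmer's.

The proof lets $G$ act on a tree and turns $A$ into a graph of Euclidean lattices. Three lines in a plane, or two noncommuting projections, contribute a definite amount to $\m(A)$. If $\m(A)$ is small, this forces $A$ to decompose along lines of the tree (Theorem \ref{thm:hnn}). We can then replace $G$ by a virtually abelian quotient without changing $\m(A)$. Besides the theorems quoted below, we use the Bethe formula for determinants on trees (compare \cite{BB,Bow}), slope filtrations of lattices \cite{Gra}, and the counting argument of Morse and Hedlund \cite{MH}.

\section{Preliminaries}

Let $G$ be locally indicable and residually finite. The division closure $D_G$ of $\QQ[G]$ in the algebra of affiliated operators is a division ring, and rank over $D_G$ is von Neumann rank \cite[Theorem 1.1]{JL}. Every element of $D_G$ has the form $aB^{-1}b$, with a row $a$, a column $b$ and a nonsingular $B$ over $\ZZ[G]$. If $H\le G$, then coset representatives are independent over $D_H\subset D_G$, and they form a basis when the index is finite. In that case we can speak of the cosets on which an element is supported. If $H$ is normal and $G/H\cong\ZZ$, then $D_G$ embeds in a skew Laurent series ring over $D_H$.

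Nonsingular matrices satisfy $\m\ge0$ by \cite{Lu1}. The determinant is multiplicative on affiliated operators with integrable logarithm \cite[\S2]{HS}. Hence $\m$ extends to a homomorphism $K_1(D_G)\to\RR$, compatible with inclusions of groups.

Vector spaces are left spaces of finite dimension, and linear maps are composed from right to left.

\begin{lemma}\label{lem:germ}
Let $\rho_i\colon\ZZ[G]\to M_{d_i}(\Delta_i)$ be ring homomorphisms, where the $\Delta_i$ are division rings. Suppose that each matrix $B$ satisfies $\rk\rho_i(B)=d_i\rk B$ for large $i$. Then $(\rho_i)$ extends to a homomorphism $D_G\to\prod_i M_{d_i}(\Delta_i)/\bigoplus_i M_{d_i}(\Delta_i)$.
\end{lemma}

\begin{proof}
Send $aB^{-1}b$ to $(\rho_i(a)\rho_i(B)^{-1}\rho_i(b))_i$. Sums and products of such expressions have the same form. An expression vanishes exactly when $\left(\begin{smallmatrix}B&b\\a&0\end{smallmatrix}\right)$ and $B$ have equal rank, so the map is well defined.
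\end{proof}

Any finite collection of matrix identities over $D_G$ therefore specializes for large $i$. By L\"uck approximation \cite[Theorem 1.5]{JL}, the lemma applies to homomorphisms $G\to G_i$ into locally indicable groups that are \emph{eventually faithful}, meaning that each $g\ne1$ survives for large $i$.

Now let $G$ be a right-angled Artin group, always on finitely many vertices. A \emph{parabolic subgroup of rank $k$} is a conjugate of the subgroup generated by $k$ vertices. It is a retract of $G$. Intersections of parabolic subgroups are parabolic, and a proper inclusion lowers the rank \cite[\S2.2]{DKR}. The lower central series of $G$ has free abelian factors and trivial intersection \cite{DK}, so roots are unique. Nonconjugate elements remain nonconjugate in some finite $2$-group quotient \cite[Theorem 6.15]{Toi}.

Let $H_v$ be generated by the vertices other than $v$. A homomorphism from a finite index subgroup $G'\le G$ to $\ZZ$ has \emph{type $v$} if it kills $G'\cap gH_vg^{-1}$ for every $g\in G$. Let $\mathcal P$ be the class of virtually abelian poly-$\ZZ$ groups. Call a quotient $Q\in\mathcal P$ of $G$ \emph{good} if it has an abelian normal subgroup $Z$ of $2$-power index whose points are separated by homomorphisms $Z\to\ZZ$ having a type when pulled back to $G$. The following is a variant of \cite[Proposition 6.3]{KS}.

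\begin{lemma}\label{lem:good}
There are good quotients $Q_i$ of $G$ whose kernels decrease to $\{1\}$.
\end{lemma}

\begin{proof}
Put $G^0=G$. Let $K^i$ be the common kernel of the homomorphisms $G^i\to\ZZ$ having a type, and put $G^{i+1}=K^i(G^i)^2$. These subgroups are normal, and $K^i/K^{i+1}$ lies in the free abelian group $G^{i+1}/K^{i+1}$. So $Q_i=G/K^i$ is good.

It suffices to show that each normal subgroup $M$ of $2$-power index contains some $G^i$. The retraction onto $H=H_v$ maps $G^i$ into $H^i$. By induction on the number of vertices, $G^i\cap H\subset M$ for large $i$. The quotient of $G^i$ by all the $G^i\cap gHg^{-1}$ is free, by Bass--Serre theory. So if $G^iM/M$ is nontrivial, a map from it onto $\ZZ/2$ lifts to a homomorphism of type $v$. Then $G^{i+1}M\ne G^iM$, which can happen only finitely often.
\end{proof}

\begin{lemma}\label{lem:signed}
Suppose that $N$ is residually in $\mathcal P$. Then $N$ has representations $\rho_i$ by signed permutation matrices that satisfy the hypothesis of Lemma \ref{lem:germ} over $\QQ$, and such that each $g\ne1$ has $\tr\rho_i(g)=0$ for large $i$.
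\end{lemma}

\begin{proof}
Fix finitely many matrices and nontrivial elements. Choose a quotient in $\mathcal P$ that preserves their ranks and in which the elements survive. Choose in it an abelian normal subgroup $Z$ of finite index avoiding these elements. Characters of $Z$ of $2$-power order are Zariski dense, so one of them preserves the ranks of the matrices restricted to $Z$. Induce this character, and restrict scalars from $\ZZ[x]/(x^{2^a}+1)$ to $\ZZ$.
\end{proof}

We need coefficient maps for certain subgroups of infinite index. Let $H=H_0\times Q$ and $K=K_0\times Q$, where $K_0$ is parabolic in the right-angled Artin group $H_0$ and $Q\in\mathcal P$.

\begin{lemma}\label{lem:theta}
There are left $D_K$-linear maps $\theta_{Kh}\colon D_H\to D_Kh$, indexed by the cosets of $K$, with common kernel zero. The map $\theta_{Kh}$ is the identity on $D_Kh$, kills $D_Kh'$ for $Kh'\ne Kh$, and preserves $D_Ng$ whenever $N$ is normal of finite index in $H$.
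\end{lemma}

\begin{proof}
Since $K_0$ is a retract, the groups $K\gamma_i(H_0)$ form a subnormal series with free abelian factors and intersection $K$. Refine it to a series $H=C_0\rhd C_1\rhd\cdots$ with infinite cyclic factors. The $C_i$ and $K$ are convex for some Conradian order. Given $x\in D_H$ and nested cosets $C_ih_i$, successive Laurent expansions give terms $x_i\in D_{C_i}h_i$.

We use Gr\"ater's structure theorem \cite{Gr}; see also \cite{DHS}. It gives an ordinal-valued complexity on $D_H$, unchanged under multiplication by $H$, with the following property. Each element other than a rational multiple of a group element lies in $D_Cg$ for some $g$ and some convex jump $(C',C)$, in such a way that all terms of its expansion over $C/C'$ have smaller complexity.

It follows that $x_i$ is eventually constant, with value in some $D_Kh$. Define $\theta_{Kh}(x)$ to be this value for the cosets $C_ih$. If $x\ne0$, choosing a nonzero term at every step gives a coset with $\theta_{Kh}(x)\ne0$. The other properties hold for each Laurent expansion.
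\end{proof}

In particular, suppose that $x$ is supported on each of a sequence of left $K$-invariant sets, each a union of cosets of a normal subgroup of finite index. If their intersection is $Kh$ then $x\in D_Kh$, and if it is empty then $x=0$.

\section{Volumes}

Put $\kappa=\log(2/\sqrt3)=0.1438\ldots$. A \emph{volume} on a vector space is a function $\vol$ from its subspaces to a fixed ordered field containing $\RR$, with $\vol0=0$, that satisfies (V1) and (V2) below. We write $\vol(W/W')=\vol W-\vol W'$.
\begin{itemize}
\item[(V1)] $\vol(A+B)+\vol(A\cap B)\le\vol A+\vol B$.
\item[(V2)] If $A_1,A_2,A_3$ are pairwise complementary in a subquotient $W$ of dimension $2b$, then $\vol W\le\frac23\sum\vol A_i-b\kappa$.
\end{itemize}
A linear map $f$ is \emph{contracting} if $\vol(fW/fW')\le\vol(W/W')$ whenever $W\cap\ker f\subset W'\subset W$. Volumes and contracting maps pass to subquotients. Both notions are unaffected by adding a fixed multiple of the dimension to all volumes.

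\begin{lemma}\label{lem:lattice}
Let $\Lambda$ be a Euclidean lattice. The logarithm of the covolume of $W\cap\Lambda$ defines a volume on $\Lambda\otimes\QQ$. Maps of lattices of norm at most $1$ are contracting.
\end{lemma}

\begin{proof}
Everything but (V2) is standard \cite{Gra}. For (V2), choose bases $(u_{il})_l$ of the $A_i$ with $u_{1l}+u_{2l}+u_{3l}=0$, and put $u_i=\bigwedge_lu_{il}$. Identify $W\otimes\RR$ with $\RR^b\otimes\RR^2$ so that $u_{il}=e_l\otimes w_i$, where the $w_i$ are unit vectors with sum zero. The standard orthogonal projections $P_i$ onto the $A_i$ satisfy $\frac23\sum P_i=1$. If $\Gamma$ is the matrix of the given inner product, operator concavity of the logarithm gives
\[
\log\det\Gamma=\tfrac23\sum\tr(P_i\log\Gamma)\le\tfrac23\sum\log\det(\Gamma|_{A_i}).
\]
Thus $\|u_1\wedge u_2\|\le(\sqrt3/2)^b\prod\|u_i\|^{2/3}$.

Up to sign, let $u_i$ and $u_1\wedge u_2$ be $c_i>0$ and $c>0$ times primitive lattice vectors. Each $c/(c_ic_j)$ with $i\ne j$ is the index of a sublattice. Hence $c\ge(c_1c_2c_3)^{2/3}$, and (V2) follows.
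\end{proof}

For $A\cap B=0$ put
\[
\iota(A,B)=\vol A+\vol B-\vol(A\oplus B).
\]
By (V1), this is nonnegative and does not increase when $A$ and $B$ are replaced by subspaces or quotients. For an idempotent $P$, put $\iota(P)=\iota(\im P,\ker P)$. If $P$ and $P'$ commute, then
\begin{equation}\label{eq:commute}
\bigl|\iota(P)-\iota(P|_{\im P'})-\iota(P|_{\ker P'})\bigr|\le\iota(P').
\end{equation}
Indeed, the expression inside the bars is symmetric in $P$ and $P'$.

Call a volume on $V$ \emph{$\eps$-flat} if $\vol W\ge0$ and $\vol(V/W)\le\eps\dim(V/W)$ for every subspace $W$.

\begin{lemma}\label{lem:four}
Idempotents $P,P'$ on an $\eps$-flat space satisfy
\[
(3\kappa-\eps)\rk[P,P']\le4\iota(P)+3\iota(P').
\]
\end{lemma}

\begin{proof}
Let $B_1,B_2$ be the image and kernel of $P'$. Put $B_i^+=B_i+PB_i$, and let $B_i^-$ be the largest $P$-invariant subspace of $B_i$. Then $b_i=\dim B_i/B_i^-=\dim B_i^+/B_i$, and $b_1+b_2=\rk[P,P']$.

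In $B_i^+/B_i^-$ the image of $P$, the kernel of $P$ and $B_i/B_i^-$ are pairwise complementary. With $p=\vol(B_i^+/B_i^-)$ and $e=\vol(B_i/B_i^-)$, (V2) gives $p\le\frac23(p+\iota(P)+e)-b_i\kappa$. By (V1) and flatness,
\[
e\le\iota(P')+\vol\bigl(V/(B_i^-+B_{3-i})\bigr)\le\iota(P')+\eps b_i.
\]
Therefore
\[
\vol B_i^+-\vol B_i=p-e\le2\iota(P)+\iota(P')-(3\kappa-\eps)b_i.
\]
Add these two inequalities, and use $\vol B_1^++\vol B_2^+\ge\vol V=\vol B_1+\vol B_2-\iota(P')$.
\end{proof}

\section{Graphs of spaces}

In this section $H$ is residually in $\mathcal P$, the subgroup $N$ is normal of $2$-power index $q$, and $0<\eps\le10^{-5}$. Dimensions and ranks are taken over $D=D_N$. The dimension of a $D_H$-space is thus divisible by $q$.

\begin{lemma}\label{lem:ranks}
\textup{(a)} A nonzero $\QQ$-space $\C$ of $D$-linear maps between two $D_H$-spaces, invariant under conjugation by $H$, contains a map of rank at least $q/2$.

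\textup{(b)} Suppose that a $D$-linear map depends linearly on finitely many rational variables. Its mean rank at the points with coordinates in $\{0,1\}$ is at least half its maximal rank.
\end{lemma}

\begin{proof}
(a) Let $C\in\C$ have maximal rank. As in \cite{Fla}, semicontinuity of rank shows that every member of $\C$ maps $\ker C$ into $\im C$. So the minimum of $\operatorname{codim}W+\dim\C W$ over subspaces $W$ is at most $2\rk C$, and it is positive. This function is submodular, so it has a largest minimizer, which is $H$-invariant. The minimum is therefore a multiple of $q$.

(b) By Lemma \ref{lem:signed} we may work over $\QQ$. Take a nonzero minor of maximal size $R$. By \cite[Lemma 8]{DKSS}, its mean order of vanishing on $\{0,1\}$-points is at most $R/2$. The order of vanishing bounds the corank of the submatrix.
\end{proof}

Let $H/N$ act on a finite graph. A \emph{system} $\V$ on this graph consists of $D$-spaces $V_y$ at the vertices and $E_e$ at the edges, with a linear map $E_e\to V_y$ for each half-edge. The sums $\bigoplus V_y$ and $\bigoplus E_e$ are required to be $D_H$-spaces, with $H$ permuting summands and maps as it permutes the graph. Subsystems are always $H$-invariant. Put
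\[
\delta(\V)=\sum_y\dim V_y-\sum_e\dim E_e\in q\ZZ.
\]
A system with $\delta=0$ is \emph{semistable} if its subsystems have $\delta\ge0$. It is \emph{simple} if it is nonzero and its proper nonzero subsystems have $\delta>0$. A nonzero semistable system contains a simple one.

We call a semistable system \emph{small} if it carries $H$-invariant volumes for which all its maps are contracting and
\[
\chi(\V):=\sum_e\vol E_e-\sum_y\vol V_y\le\eps q.
\]

\begin{lemma}\label{lem:slopes}
If $\V$ is small and $\V'\subset\V$ has $\delta=0$, then $\V'$ and $\V/\V'$ are small. If $\V$ is small and simple, all its spaces become $\eps$-flat after a common multiple of the dimension is added to the volumes.
\end{lemma}

\begin{proof}
Call $\vol W/\dim W$ the slope of $W$. A space $V$ has a subspace of least slope. Indeed, if some $W$ has smaller slope than $V$, take such a $W$ of maximal dimension; by (V1) it suffices to look inside $W$, and we can induct. So the usual slope filtration exists. Write $V^s$ for its part with slopes at most $s$. Nonzero quotients of $V^s$ have slope at most $s$, and nonzero subspaces of $V/V^s$ have slope greater than $s$.

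Contracting maps respect these filtrations, so we obtain subsystems $\V^s$. If $s_1<\dots<s_l$ are all the slopes that occur, summation by parts gives
\[
\chi(\V)=\sum_{i<l}\delta(\V^{s_i})(s_{i+1}-s_i).
\]
Hence $\chi\ge0$ for semistable systems, and the first claim follows from additivity. If $\V$ is simple, each $\delta(\V^{s_i})$ is at least $q$, so $s_l-s_1\le\eps$. Now arrange that $s_1=0$.
\end{proof}

Suppose that all maps are injective. For a half-edge $a$ at $y$, write $E_a\subset V_y$ for the image of the edge space. The intersections $E_a\cap E_b$ with $a\ne b$ are the \emph{strands} at $y$. The system is \emph{split} if each $V_y$ is the direct sum of its strands and each $E_a$ is the sum of the strands $E_a\cap E_b$.

\begin{lemma}\label{lem:trivalent}
A small simple system with injective maps, on a graph of valence at most three, is split.
\end{lemma}

\begin{proof}
Consider a vertex space $V$ with subspaces $E_1,E_2,E_3$, some possibly zero. By simplicity they span $V$. Put $E_i^*=E_i\cap(E_j+E_k)$, so that $V/\sum E_i^*=\bigoplus E_i/E_i^*$. Replace each vertex space by $\sum E_i^*$, and each edge space by the intersection of its two starred subspaces. This gives a subsystem with $\delta\le0$. It is nonzero, since otherwise $\delta(\V)=\sum\dim E_e>0$. Thus $E_i^*=E_i$ everywhere.

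Put $I=E_1\cap E_2\cap E_3$ and $V^0=\sum_{i<j}E_i\cap E_j$. Then $V^0/I$ is the direct sum of the $(E_i\cap E_j)/I$, so (V1) gives
\[
\vol(V^0/I)\le\tfrac12\sum\vol\bigl((E_i\cap V^0)/I\bigr).
\]
The images $\bar E_i$ in $V/V^0$ are pairwise complementary, of dimension $b$ say. Contraction and flatness give $\vol\bar E_i\le\eps b$. Hence, by (V1) and (V2),
\[
\sigma_y:=\tfrac12\sum\vol E_i-\vol V\ge\tfrac12\vol I-\tfrac16\sum\vol\bar E_i+b\kappa\ge b(\kappa-\eps/2).
\]
By contraction $\sum_y\sigma_y\le\eps q$, so $\sum_yb_y<q$. On the other hand $\sum\dim E_i-2\dim V=\dim I-b$. Since $\delta=0$, the number $\sum_yb_y=\sum_y\dim I_y$ is a multiple of $q$. Thus all $b_y$ and $I_y$ vanish.
\end{proof}

Now consider a split system on a rose, that is, a graph with one vertex. Let $\E$ be the external direct sum of the $E_a$ over all half-edges, and let $\pi\colon\E\to V$ be the sum map. Write $\bar a$ for the other half of the edge of $a$. Let $R$ be the involution of $\E$ that identifies $E_a$ with $E_{\bar a}$. Let $J$ be the involution that interchanges the two copies of each strand, with the sign chosen so that $\pi J=-\pi$. Put $U=JR$. These maps are $D_H$-linear.

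A rational-valued function $\phi$ on half-edges acts diagonally on $\E$. Put $\phi_t=U^{-t}\phi U^t$; this reads the position at time $t$. We say that the \emph{depth} is at least $k$ if $[\phi_0,\psi_t]=0$ for all $\phi,\psi$ and $0\le t\le k$. It is always at least $1$. If it is at least $k$, then any function of the positions at $k+1$ consecutive times acts on $\E$.

\begin{proposition}\label{prop:rose}
A small simple system on a rose, with injective maps, is split. Suppose that its depth is at least $k$. If $P$ is a function of the times in $[-k,0]$ and $P'$ is a function of the times in $[0,k]$, then
\[
\rk[P,P']\le800\,k\eps q.
\]
\end{proposition}

\begin{proof}
As $H/N$ is a $2$-group, the half-edges are the leaves of an invariant rooted binary tree. Replace the vertex by this tree, and put copies of $V$ on the new vertices and edges, with identity maps.

Given a subsystem of the new system, we obtain a subsystem of the old one by adding up its vertex spaces in $V$. This does not increase $\delta$. So the new system is small, and any simple subsystem $\V'$ of it contains all the old edge spaces. By Lemma \ref{lem:trivalent}, $\V'$ is split, and we may assume that its spaces are $\eps$-flat.

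For an old half-edge $a$, let $d_a\ge0$ be the loss of volume under its inclusion into $V$. This inclusion changes each $\iota$ by at most $d_a$, and
\[
\sum_y\sigma_y+\tfrac12\sum_a d_a\le\eps q.
\]
By (V1), any two strands $A,A'$ at $y$ have $\iota(A,A')\le2\sigma_y$.

We shall put random idempotents on the oriented edges of the tree, including the old half-edges. Write $f(b)$ for the mean of $\iota$ on $b$, computed in $V$. Consider a set of edges leaving $y$, together with the incoming edges that can precede them. Suppose that their idempotents preserve the strands at $y$, and have the same distribution on each strand from its two sides. Then \eqref{eq:commute} gives
\begin{equation}\label{eq:flow}
\sum_{b\text{ outgoing}}f(b)\le\sum_{b\text{ incoming}}f(b)+12\sigma_y.
\end{equation}

Number the oriented edges $H$-invariantly, so that the numbers increase along reduced paths. For an entrance leaf $a$, let $Z_{a,b}$ be the intersection of the spaces on the path from $a$ to $b$. We claim that the space on $b$ is $\bigoplus_aZ_{a,b}$, and that this decomposition commutes with the decomposition into strands at the head of $b$.

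The first assertion for $b$ follows from both assertions for the preceding edges. Suppose that the second first fails at number $\nu$. On each edge of number at most $\nu$, use a uniformly random $\{0,1\}$-valued function $P$ of the entrance leaf. Summing \eqref{eq:flow} shows that the $f(b)$ with $b$ of number $\nu$ add up to at most $12\eps q$. On these edges let $P'$ project onto one of the two strands at the head. Its total $\iota$ is at most $6\eps q$. By Lemma \ref{lem:ranks}, the total mean rank of $[P,P']$ is at least $q/4$. Lemma \ref{lem:four} gives $(3\kappa-\eps)/4\le66\eps$, which is false. This proves the claim.

Thus each old $E_a$ is a direct sum of pieces, each shared with another half-edge. These pieces span $V$ and have total dimension $\frac12\sum\dim E_a=\dim V$. So the old system is split.

For $t\le k$, take on each $E_a$ a uniformly random $\{0,1\}$-valued function of the positions at times $-t,\dots,-1$. Let $F_t$ be the total mean $\iota$, computed with the edge volumes. Summing \eqref{eq:flow} over the whole tree gives
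\[
F_t\le F_{t-1}+12\sum\sigma_y+2\sum d_a\le F_{t-1}+12\eps q.
\]
So $F_k\le12k\eps q$, and the same holds for the future. By Lemma \ref{lem:four}, random functions of the past and of the future have a commutator of mean rank at most $84k\eps q/(3\kappa-\eps)\le200k\eps q$. Now apply Lemma \ref{lem:ranks}(b) twice.
\end{proof}

\section{HNN extensions}

Let $G=G_0\times Q$, where $G_0$ is a right-angled Artin group on $n\ge1$ vertices and $Q\in\mathcal P$. Put $\eps=10^{-5}/n$. Fix a vertex $v$, put $H=H_v\times Q$, and let $L$ be generated by $Q$ and the neighbours of $v$. Then $G=\langle H,v\mid[v,L]=1\rangle$.

Choose decreasing normal subgroups $N_j\supset Q$ of $H$, of $2$-power index $q_j$, that are cofinal among such subgroups. Put $L_j=LN_j$. As $L$ is a retract, $\bigcap L_j=L$. So the maps from $G$ to
\[
G_j=\langle H,v\mid[v,L_j]=1\rangle=F_j\rtimes H
\]
are eventually faithful. Here $F_j$ is free on $H/L_j$ and commutes with $N_j$.

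A \emph{pencil} is a matrix $B=B_++vB_-$ with $B_\pm\in M_r(D_H)$. It defines a system $\V_j(B)$ for the pair $(H,N_j)$, on the rose with edge set $H/L_j$. The vertex space is $D_H^r$, the edge spaces are the $hD_{L_j}^r$, and the maps are right multiplication by $B_\pm$.

\begin{lemma}\label{lem:bethe}
If $A$ is a nonsingular pencil over $\ZZ[G]$ with $\m(A)<\eps$, then $\V_j(A)$ is small for large $j$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $\frac12\tr_G\log(AA^*+\eta)<\eps$. For large $j$ this also holds over $G_j$, by convergence of moments, and $A$ is nonsingular over $G_j$. The latter implies semistability.

Fix such a $j$. Restrict $A$ to $F_j\times N_j$, and apply a representation $\rho_i$ of $N_j$ from Lemma \ref{lem:signed}, of degree $d_i$. We get standard lattices in spaces $V$ and $E_e$, and integer maps $s,t\colon E_e\to V$. Together they form an operator $\partial$ from edges to vertices of the Cayley tree of $F_j$. Put $\Delta=\partial\partial^*+\eta$. For large $i$ we have $\frac12\tr_{F_j}\log\Delta<\eps q_jd_i$, and $(s,t)$ is injective on each $E_e$.

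Let $2g$ be the valence of the tree. Let $C_y$ and $C_e$ be the compressions of $C=\Delta^{-1}$ to a vertex and to the two ends of an edge. By Schur complements, $C_y^{-1}$ and $C_e^{-1}$ are the corresponding blocks of $\Delta$, minus one correction for each adjacent branch of the tree. Counting the corrections gives
\[
\Delta=\sum_eC_e^{-1}-(2g-1)\sum_yC_y^{-1}.
\]
It follows that
\begin{equation}\label{eq:bethe}
\tr_{F_j}\log\Delta=(2g-1)\log\det C_y-\sum_{e\in H/L_j}\log\det C_e.
\end{equation}
Indeed, both sides have $\eta$-derivative $\tr(\Delta C^2)=\tr C$, and their difference tends to $0$ as $\eta\to\infty$.

Give $V$ the inner product $C_y$. Half the right side of \eqref{eq:bethe} is $\sum_e\iota_e-\vol V$. Here $\iota_e$ is the logarithmic defect in the Hadamard--Fischer inequality for the two copies of $V$ under $C_e$.

Choose a real basis $(\xi_l)$ of $E_e$, of determinant one, that is orthogonal for both $\|s\xi\|^2$ and $\|t\xi\|^2$. Give $E_e$ the inner product in which the $\xi_l$ are orthogonal, of lengths $\max(\|s\xi_l\|,\|t\xi_l\|)$. Then $s$ and $t$ have norm at most $1$.

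Since $\partial^*C\partial\le1$, we have $\|\bigwedge_l\partial\xi_l\|\le1$ for the inner product $C_e$. So the wedge of all nonzero $s\xi_l$ and $t\xi_l$, placed at their respective ends, has norm at most the product of the nonzero numbers $\min(\|s\xi_l\|,\|t\xi_l\|)$. The Hadamard--Fischer defect does not increase on passing to subspaces. Hence $\iota_e\ge\vol E_e$, and
\[
\sum_e\vol E_e-\vol V<\eps q_jd_i.
\]

A $D_{N_j}$-subspace $W$ of one of the spaces of $\V_j(A)$ specializes to a rational subspace $W_i$ for large $i$. Define $\vol W$, in an ultrapower of $\RR$, by the sequence
\[
\frac1{q_jd_i}\sum_{h\in H/N_j}\vol(hW)_i.
\]
Lemmas \ref{lem:germ} and \ref{lem:lattice} give the required properties.
\end{proof}

Let $A$ be as in Lemma \ref{lem:bethe}. Multiplying on the left by $GL(D_L)$ and on the right by $GL(D_H)$, make $A$ block triangular with as many diagonal blocks as possible. Let $B$ be one of these blocks, of size $r$. It is invertible over $D_G$, and $\V_j(B)$ is small for large $j$ by Lemma \ref{lem:slopes}. By the choice of blocks, no proper nonzero $D_L$-subspace of $D_L^r$ is mapped by both $B_\pm$ into a $D_H$-space of the same or smaller dimension.

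If $B_+$ or $B_-$ kills a nonzero vector of $D_L^r$, then $r=1$ and $B$ is $vB_-$ or $B_+$. \emph{In the next three lemmas we assume that this does not happen.}

Call a $D_H$-subspace of $D_H^r$ \emph{$j$-graded} if it is spanned by vectors in $D_{L_j}^r$. A decreasing sequence whose $j$th term is $j$-graded is eventually constant. Its limit is then spanned by vectors in $D_L^r$, since its reduced echelon basis has entries in $\bigcap D_{L_j}$, which is $D_L$ by Lemma \ref{lem:theta}.

\begin{lemma}\label{lem:descent}
For large $j$, the system $\V_j(B)$ has injective maps and is split, and the involution $J$ of $\E=D_H^{2r}$ is independent of $j$. If $Y\ne\E$ is a $D_H$-subspace, then for large $j$ it contains no nonzero $D_H$-subspace invariant under $R$, $J$ and the functions on half-edges of level $j$.
\end{lemma}

\begin{proof}
For injectivity, apply the preceding observation to the span of $D_{L_j}^r\cap\ker B_\pm$.

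Call a subsystem \emph{covered} if its vertex space and each of its spaces $E_a$ are spanned by their strands. Choose a basis of its vertex space consisting of vectors in strands. Each basis vector lies in at least two of the $E_a$. So $\delta\le0$, with equality only if the subsystem is split, and semistability forces equality.

Sums of covered subsystems are covered. The largest one is nonzero by Proposition \ref{prop:rose}. A covered subsystem at level $j+1$ is covered at level $j$, because by injectivity the two ends of a nonzero strand remain distinct. So the largest covered subsystem is eventually constant, with edge space defined over $D_L$. By the choice of blocks it is everything. Strands of level $j+1$ lie in strands of level $j$, so $J$ does not change.

Finally, the largest subspace of $Y$ with the stated invariance decreases with $j$, and it defines a proper covered subsystem. The same argument shows that it is eventually zero.
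\end{proof}

Let $k\in[1,\infty]$ be the depth, where functions of all levels are now allowed. A \emph{letter} is a pair $a=(hL,\pm)$, and $\E_a$ is $hD_L^r$ in the corresponding summand of $\E$. For a word $\gamma=(a_0,\dots,a_{\ell-1})$, put
\[
Z_\gamma=\{\xi: U^t\xi\in\E_{a_t}\text{ for }0\le t<\ell\}.
\]
This is a vector space over $D_{K_\gamma}$, where $K_\gamma$ is the stabilizer of $\gamma$ in $H$. The group $K_\gamma$ is the product of $Q$ and a parabolic subgroup of rank less than $n$. Let $\Omega_\ell$ be the set of $H$-orbits of words of length $\ell$ with $Z_\gamma\ne0$. Such words are reduced, meaning that $a_{t+1}\ne\bar a_t$.

For $a=(hL,\pm)$ put $v_a=hv^{\pm1}h^{-1}$. The kernel of the retraction $G\to H$ is free on the $v_a$ with positive sign.

\begin{lemma}\label{lem:words}
Let $1\le\ell\le k+1$ be finite.
\begin{itemize}
\item[(a)] The space $\E$ has a $D_H$-basis of vectors $\xi_i\in Z_{\gamma_i}$, with $\gamma_i$ of length $\ell$. For any such basis, $Z_\gamma=\bigoplus D_{K_\gamma}h_i\xi_i$, summed over the $i$ for which $\gamma=h_i\gamma_i$ for some $h_i$.
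\item[(b)] Distinct members of $\Omega_\ell$ remain distinct orbits at level $j$, for large $j$.
\item[(c)] If $k<\infty$ then $|\Omega_\ell|\ge\ell/n$. If $k=\infty$ then, for large $\ell$, each word $\gamma$ with $Z_\gamma\ne0$ has an infinite continuation with the same $Z_\gamma$ and $K_\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that such a basis is given and $\sum c_i\xi_i\in Z_\gamma$. For each $j$, the coefficient $c_i$ is supported on the $h$ for which $h\gamma_i$ and $\gamma$ agree at level $j$. The remark after Lemma \ref{lem:theta} gives the formula for $Z_\gamma$.

We construct the basis by induction on $\ell$. Let $\gamma$ have length $\ell\le k$, and put $K=K_\gamma$. Each $\psi_\ell$ commutes with the functions of earlier times, so it preserves $Z_\gamma$. Thus the finite-dimensional $D_K$-space $U^\ell Z_\gamma$ is invariant under every $\psi$.

The functionals $\xi\mapsto\theta_{Kh}(\xi^{(l)})h^{-1}$, where $\xi^{(l)}$ is a coordinate of $\xi$, separate points. Choose among them a basis of the dual of $U^\ell Z_\gamma$. Let $\xi$ be a vector of the dual basis, corresponding to $(h,l)$, and let $a$ be the letter $hL$ with the sign of the $l$th coordinate. Since $\theta_{Kh}$ commutes with projections onto $N_j$-cosets, the chosen functionals agree on $\psi\xi$ and $\psi(a)\xi$. This holds for all $\psi$, so $\xi\in\E_a$. Doing this for one $\gamma$ in each orbit gives the next basis.

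(b) Adjoin to $G_0$ a vertex $z$ that commutes with $H_v$ but not with $v$. Two reduced words are in the same orbit exactly when the corresponding elements $v_{a_0}\cdots v_{a_{\ell-1}}z$ are conjugate. If they are in the same orbit at every level, these elements are conjugate in every finite $2$-group quotient. Now apply Toinet's theorem \cite{Toi}.

(c) Give $\gamma$ the weight $n-\operatorname{rank}(K_\gamma/Q)$, which lies in $[1,n]$. Deleting the last letter maps $\Omega_{\ell+1}$ onto $\Omega_\ell$ and does not increase weights. Suppose that these two sets have the same total weight. By (a), each $\gamma$ then has a unique continuation $\gamma a$, with $Z_{\gamma a}=Z_\gamma$ and $K_{\gamma a}=K_\gamma$. So $UZ_\gamma$ lies in another $Z_{\gamma'}$ of the same length. Iterating gives infinite continuations, and shows that $k=\infty$.

If $k<\infty$, the total weight therefore increases strictly with $\ell$. If $k=\infty$, it must stabilize, since it is at most $2rn$.
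\end{proof}

\begin{lemma}\label{lem:depth}
The depth $k$ is infinite.
\end{lemma}

\begin{proof}
Suppose that $k<\infty$. The idea is to combine many time shifts of one nonzero commutator into a commutator of large rank.

Take $j$ large, put $q=q_j$, and choose a simple subsystem of $\V_j(B)$. It is split by Proposition \ref{prop:rose}. So its half-edge space $W\subset\E$ is invariant under $R$, $J$ and the functions of level $j$, and no proper nonzero $D_H$-subspace of $W$ has this property. From now on all functions have level $j$, and \emph{graded} means invariant under the functions of time $0$. By Lemmas \ref{lem:descent} and \ref{lem:words}(b), we may choose $j$ so that:
\begin{itemize}
\item some $[\phi_0,\psi_{k+1}]$ is nonzero on $W$;
\item for $\ell\le k+1$, the members of $\Omega_\ell$ are distinguished by $H$-invariant functions;
\item the indicator of a proper subset of such an $\Omega_\ell$ is not the identity on $W$.
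\end{itemize}
We shall find functions of $[-k,0]$ and $[0,k]$ whose commutator on $W$ has rank at least $kq/(80n)$. This contradicts Proposition \ref{prop:rose}, as $800\eps<1/(80n)$.

\smallskip\noindent\emph{Step 1: one commutator.}
Suppose that a $D_H$-space is invariant under the functions of times $0$ and $k+1$, and that these do not commute on it. We claim that one such commutator has rank at least $q$.

The binary tree gives a chain of invariant partitions of the half-edges, in which each part splits into at most two at each step. Choose a minimal pair of partitions, one for each time, that fail to commute. Let $\phi$ and $\psi$ be signs distinguishing the halves of the parts in the preceding partitions. The space is a direct sum of joint eigenspaces of these preceding partitions. On each of them $[\phi_0,\psi_{k+1}]$ is well defined up to sign. So its kernel is $H$-invariant, which proves the claim.

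Conjugating by $U$, we are done if $k<40n$. Otherwise put
\[
s=\lfloor k/(20n)\rfloor,\qquad \ell=2ns+1,\qquad m=\ell+s-1,\qquad b=m+s.
\]
Then $b\le k/5$, and it suffices to obtain rank $sq/2$.

\smallskip\noindent\emph{Step 2: combining shifts.}
For $1\le t\le s$, let $C_t=U^t[P_t,P_t']U^{-t}$, where $P_t$ is a function of $[0,m]$ and $P_t'$ is a function of $[b,k+1]$. For nonzero $z\in\QQ$, put
\[
P=\sum_tz^tU^{m+t}P_tU^{-m-t},\qquad P'=\sum_tz^{-t}U^{m+t}P_t'U^{-m-t}.
\]
These are functions of $[-k,0]$ and $[0,k]$. The $t$th term of $P$ commutes with the $t'$th term of $P'$ when $t<t'$. So $[P,P']$ is a polynomial in $z$ whose constant term is conjugate to $\sum C_t$. By semicontinuity, it suffices to make $\rk\sum C_t\ge sq/2$ on $W$. There are two cases.

\smallskip\noindent\emph{Step 3: every $H$-invariant function of $[b,k+1]$ commutes on $W$ with every $\phi_0$.}
Choose a word $c=(c_b,\dots,c_{k+1})$ such that the functions of times $0$ and $k+1$ fail to commute on $MW$. Here $M$ is the indicator of the orbit of $c$.

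Let $c'$ be $c$ without its last letter. We claim that $K_{c'}\ne K_c$. Otherwise, given $\psi$, define an operator that multiplies each $hD_{N_j}Z_{c'}$ by $\psi(hc_{k+1})$ and vanishes on the other orbits. This operator commutes with every $\phi_0$, because $\phi_0$ preserves each $hZ_{c'}$. It agrees with $\psi_{k+1}$ on the image of $M$, contrary to the choice of $c$.

Next, the idempotents $U^tMU^{-t}$ for $1\le t\le s$ are orthogonal. If not, two translates of $c$ overlap with an offset $0<p<s$. Then $c_{i+p}=hc_i$ throughout $c$, for some $h\in H$. Let $K_i$ be the stabilizer of the first $ip$ letters of the periodic extension of $c$. Comparing ranks shows that $K_i=K_{i+1}$ for some $i\le n$. Then $K_i\subset hK_ih^{-1}$, so $K_i$ fixes every letter. Since $np\le k+1-b$, this gives $K_{c'}=K_c$, a contradiction.

By Step 1, some $[\phi_0,M\psi_{k+1}]$ has rank at least $q$ on $MW$. It vanishes on $(1-M)W$. Its $s$ shifts act on independent summands, so their sum has rank at least $sq$.

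\smallskip\noindent\emph{Step 4: some $H$-invariant function $P'$ of $[b,k+1]$ fails to commute on $W$ with some $\phi_0$.}
Choose an orbit of words in the positions $[1,m]$ whose indicator $M$ has $M[\phi_0,P']\ne0$ on $W$. Let $\C$ consist of the maps $[P,P']$ on $W$, where $P$ is a function of $[0,m]$ with $PM=P$. This space is nonzero and $H$-invariant. It is spanned by maps $C=eCe$, where $e$ is the indicator of a single word of level $j$ in the chosen orbit. Put $\C_t=U^t\C U^{-t}$.

The chosen word has $s$ subwords of length $\ell$. Let $\Pi$ be the indicator, in the positions $[0,\ell-1]$, of the orbits of these subwords and of their reverses. By Lemma \ref{lem:words}(c) we have $|\Omega_\ell|>2s$, so $\Pi\ne1$ on $W$.

Put $Y_i=W$ and $X_i=0$ for $i\le0$. For $i\ge0$, let $Y_{i+1}$ be the largest graded subspace of $\Pi W\cap U^{-1}Y_i$. Let $X_{i+1}$ be the smallest graded subspace containing $(1-\Pi)W+U^{-1}X_i$. These are monotone sequences of $D_H$-spaces, and their limits are $U$-invariant. The limits are also $R$-invariant, because $RUR=U^{-1}$ and $R\Pi R$ is a time shift of $\Pi$. Hence $Y_i=0$ and $X_i=W$ for large $i$.

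For $1\le t\le s$, the idempotent $e_t=U^teU^{-t}$ is supported on one half-edge and satisfies $e_t\Pi=\Pi e_t=e_t$. So
\[
\im e_t\cap Y_{i+1}=\im e_t\cap U^{-1}Y_i,\qquad e_tX_{i+1}=e_tU^{-1}X_i.
\]
Consequently $\C_tX_{i'+1}\subset Y_{i+1}$ if and only if $\C_{t+1}X_{i'}\subset Y_i$. Let $(\alpha_t,\beta_t)$ be the lexicographically least pair with $\C_tX_{\beta_t}\not\subset Y_{\alpha_t}$. Both entries decrease by one when $t$ increases by one.

The space $\C_t$ has image in $Y_{\alpha_t-1}$, and it induces a nonzero $H$-invariant space of maps
\[
X_{\beta_t}/X_{\beta_t-1}\longrightarrow Y_{\alpha_t-1}/Y_{\alpha_t}.
\]
By Lemma \ref{lem:ranks}(a), some $C_t\in\C_t$ induces a map of rank at least $q/2$. Write $\sum z^tC_t$ in bases adapted to the two filtrations, and divide the block row of $Y_{\alpha_t-1}/Y_{\alpha_t}$ by $z^t$. At $z=0$ these rows contain a block triangular matrix whose diagonal blocks are the induced maps. So $\sum z^tC_t$ has rank at least $sq/2$ for generic $z$, as required.
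\end{proof}

Call a subgroup of $G$ \emph{axial} if it has the form $K\langle w\rangle$, where $K\le H$ and $w$ normalizes $K$.

\begin{theorem}\label{thm:hnn}
Let $A$ be a nonsingular matrix over $\ZZ[G]$ with $\m(A)<10^{-5}/n$. Then its class in $K_1(D_G)$ lies in the sum of the images of the groups $K_1(D_S)$, with $S$ axial.
\end{theorem}

\begin{proof}
We work modulo this sum. Since $H$ and all cyclic subgroups are axial, we may ignore matrices over $D_H$ and group elements. Stabilization and elementary operations replace an entry $x+yz$ by $\left(\begin{smallmatrix}x&y\\-z&1\end{smallmatrix}\right)$. Using this repeatedly, and multiplying rows by $v$, we may assume that $A$ is a pencil. It then suffices to treat a diagonal block $B$ as above, which has infinite depth by Lemma \ref{lem:depth}.

Lemma \ref{lem:words} gives a basis of $\E$ whose vectors have infinite words. Its image under $U$ is another such basis, so the shift permutes the finitely many orbits of these words. Choose one word $\gamma=(a_t)$, lying in a cycle of length $p$, and write $a_{t+p}=ha_t$. Put $K=K_\gamma$ and $Z=Z_\gamma$. We have $K\subset hKh^{-1}$, and the ranks agree, so $h$ normalizes $K$. Also $U^pZ=hZ$. The space
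\[
\E^+=\bigoplus_{0\le t<p}D_HU^tZ
\]
is $U$-invariant, and the vectors of $Z$ follow the two-sided periodic extension of $\gamma$.

No $g\in H$ carries this extension to a shift of its reverse. For at the centre of such a symmetry we would have either $ga_t=\bar a_t$, or $g$ would interchange $\bar a_t$ and $a_{t+1}$. The first is impossible because $H$ preserves signs. In the second case $g^2$ fixes $a_{t+1}$. Parabolic subgroups are closed under roots, so $g$ fixes it too, and $\gamma$ is not reduced.

Thus $\E^+\cap R\E^+=0$, and Lemma \ref{lem:descent} gives $\E=\E^+\oplus R\E^+$. Since $J$ interchanges these summands and $\pi J=-\pi$, the map $\pi$ is an isomorphism from $\E^+$ to $D_H^r$.

Extend scalars to $D_G$, and put $\widetilde R(\xi,\xi')=(\xi'v^{-1},\xi v)$. On $\E_a$ we have $\widetilde R\xi=v_aR\xi$. The matrix $B$ represents $\pi(1+\widetilde R)$ on the first summand $D_G^r$.

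Let $(\xi_i)$ be a $D_K$-basis of $Z$. Exactly one of $U^t\xi_i$ and $RU^t\xi_i$ lies in the first summand, and these vectors form a $D_H$-basis of it as $i$ and $t<p$ vary. Hence, up to matrices that we are ignoring, $B$ represents
\[
\pi(1+\widetilde R)=\pi(1-J\widetilde R)\quad\text{on }D_G\E^+.
\]
Now $J\widetilde R\,U^t\xi_i=v_{a_t}U^{t+1}\xi_i$. Eliminating around the cycle shows that $1-J\widetilde R$ has the class of $1-wT$, where $w=v_{a_0}\cdots v_{a_{p-1}}h$ and $T$ is a matrix over $D_K$. Each $v_{a_t}$ centralizes $K$, so $K\langle w\rangle$ is axial.
\end{proof}

\section{Right-angled Artin groups}

Let $G$ be a right-angled Artin group on $n\ge1$ vertices, and let $Q_i$ be the quotients from Lemma \ref{lem:good}.

\begin{lemma}\label{lem:quotient}
Let $Q\in\mathcal P$, and let $A$ be nonsingular over $\ZZ[G\times Q]$ with $\m(A)<10^{-5}/n$. For every $i_0$ there is a good quotient $Q^*$ of $G$, mapping onto $Q_{i_0}$, such that $A$ is nonsingular over $Q^*\times Q$ and $\m_{Q^*\times Q}(A)=\m(A)$.
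\end{lemma}

\begin{proof}
Theorem \ref{thm:hnn} expresses the class of $A$ by means of finitely many axial subgroups. Each meets the kernel of the retraction $G\times Q\to H_v\times Q$ in a cyclic group. Since $Q_i$ is torsion-free, the maps
\[
G\times Q\longrightarrow H_v\times Q_i\times Q
\]
are injective on these subgroups for large $i$. They are also eventually faithful, so the expression specializes by Lemma \ref{lem:germ}. Thus $A$ remains nonsingular and $\m(A)$ is unchanged.

If $H_v\ne1$, apply induction to $H_v$, with $Q_i\times Q$ in place of $Q$. Let $Q^*$ be the image of $G$ in the product of $Q_i$ and the resulting quotient of $H_v$. It is good, because types are preserved by pulling back along the retraction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be nonsingular over $\ZZ[G]$, with $0<\m(A)<10^{-5}/n$. Then some integer Laurent polynomial $f$ in at most $n$ variables satisfies
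\[
0<\m(f)\le4^n\m(A).
\]
In particular $\lambda(G)\ge\min\{10^{-5}/n,\ 4^{-n}\lambda(\ZZ)\}$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:hnn} at every vertex. By Lemma \ref{lem:germ}, if $i_0$ is large then these $n$ expressions specialize to every good quotient mapping onto $Q_{i_0}$. Choose $Q^*$ by Lemma \ref{lem:quotient}, with its abelian normal subgroup $Z$. Let $\Phi\in\ZZ[Z]$ be the determinant of $A$ after restriction from $Q^*$ to $Z$. Then
\[
\m(A)=\m(\Phi)/[Q^*:Z].
\]
Choose an irreducible factor $f_0$ of $\Phi$ with $\m(f_0)>0$. Let $Y\subset Z$ be the saturated subgroup parallel to its Newton polytope. We may assume that $f_0\in\ZZ[Y]$.

We first bound the rank of $Y$. Fix a vertex $v$. By the double coset formula, $\Phi$ is a product of rational functions, each in the variables $Z\cap g\bar Sg^{-1}$, where $\bar S$ is the image of a subgroup that is axial for $v$. So $Y$ lies in the rational span of one such intersection. On that intersection the homomorphisms of type $v$ have joint rank at most one. As this holds for every $v$ and $Q^*$ is good, $Y$ has rank at most $n$.

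Let $S_0$ and $S$ be the normalizer and centralizer of $Y$ in $Q^*$. Then $S_0/S$ is a $2$-subgroup of $GL_n(\ZZ)$, so its order is at most $4^n$ by Minkowski's bound. Let $\mu\ge1$ be the corank of the restricted matrix over the fraction field of $\ZZ[Z]/(f_0)$. Then $f_0^\mu$ divides $\Phi$. So do its conjugates, of which at least $[Q^*:S_0]$ are pairwise coprime. Therefore
\begin{equation}\label{eq:mult}
\m(A)\ge4^{-n}\frac{\mu}{[S:Z]}\,\m(f_0).
\end{equation}

Let $\KK$ be the fraction field of $\ZZ[Y]/(f_0)$. The ring $\KK\otimes_{\ZZ[Y]}\ZZ[S]$ is a crossed product of $\KK$ with the finitely generated virtually abelian group $S/Y$. By Moody's induction theorem \cite{Moo,CW}, the Grothendieck group of its finitely generated modules is generated by modules induced from finite subgroups $Y'/Y$.

Apply this to $\KK\otimes_{\ZZ[Y]}\operatorname{coker}A$, and take ranks over the domain $\KK\otimes_{\ZZ[Y]}\ZZ[Z]$. We find that $\mu/[S:Z]$ is an integer combination of numbers
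\[
\dim_\KK M/[Y':Y],
\]
where $M$ is a simple module over $\KK\otimes_{\ZZ[Y]}\ZZ[Y']$.

The group $Y'/Y$ embeds in the $2$-group $S/Z$. The group $Y'$ is torsion-free and its centre has finite index, so it is abelian by Schur's theorem. Thus $M$ is a field, obtained from $\KK$ by extracting roots of $2$-power order, and its degree is a power of $2$. All the displayed numbers are therefore powers of $2$. So one of them is at most $\mu/[S:Z]$.

The corresponding field $M$ is defined by an irreducible factor $f$ of $f_0$ in $\ZZ[Y']$. The norm of $f$ to $\ZZ[Y]$ is $f_0^{\dim M}$, up to a unit. It is also the product of the twists of $f$ by the characters of $Y'/Y$, all of which have Mahler measure $\m(f)$. Hence
\[
\m(f)=\frac{\dim_\KK M}{[Y':Y]}\,\m(f_0),
\]
and \eqref{eq:mult} gives $0<\m(f)\le4^n\m(A)$. Finally, $\m(f)\ge\lambda(\ZZ)$ by \cite[Lemma 3.1]{Lind}.
\end{proof}

\section{Virtually special groups}

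\begin{corollary}\label{cor:special}
Let $\Gamma$ be an infinite group with a subgroup of finite index $d$ that embeds in a right-angled Artin group on $n$ vertices. Then
\[
\frac1d\min\Bigl\{\frac{10^{-5}}n,\ \frac{\lambda(\ZZ)}{4^n}\Bigr\}\le\lambda(\Gamma)\le\lambda(\ZZ).
\]
Thus $\lambda(\Gamma)>0$ if and only if Lehmer's conjecture holds.
\end{corollary}

\begin{proof}
Restriction to a subgroup of index $d$ multiplies $\m$ by $d$, and inclusion in a larger group preserves it. So the lower bound follows from Theorem \ref{thm:main}. The upper bound holds because $\Gamma$ contains $\ZZ$.
\end{proof}

\begin{example}
Fundamental groups of compact special cube complexes embed in right-angled Artin groups \cite{HW1}. The corollary therefore covers infinite cubulated hyperbolic groups \cite{Ag}, among them surface groups, and fundamental groups of finite volume hyperbolic $3$-manifolds \cite{Ag,Wi}. It also covers infinite finitely generated Coxeter groups \cite{HW2}, and all infinite subgroups of finite products of these groups.
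\end{example}

\begin{remark}
We do not know whether the dependence on $n$ in Theorem \ref{thm:main} can be removed. L\"uck also defines a constant that allows singular and rectangular matrices, using the determinant on the complement of the kernel. Our results concern only nonsingular matrices.
\end{remark}

\end{document}
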